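\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cH}{\mathcal H}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dm}{\,d\mu_\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Anisotropic curvature measures and Wulff shapes]{A short proof of the
characterization of Wulff shapes by anisotropic curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex body; Anisotropic curvature measure; Wulff shape.}
\subjclass[2020]{52A20; 52A39; 53C45}

\begin{abstract}
Andrews, Lei, Wei and Xiong proved that a convex body $K$ is homothetic to the
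Wulff shape $W$ if its anisotropic boundary measure is a nonnegative linear
combination of its other anisotropic curvature measures. We give a short
self-contained proof. It takes place on the single $C^{1,1}$ hypersurface
$\partial(K+W)$ and consists of three applications of the area formula to one
Lipschitz map. It needs no curvature theory on the normal bundle, no smooth
approximation, no exact volume representation, and no isoperimetric or
Alexandrov--Fenchel inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Federer's curvature measures \cite{Fed59} stand in for the integrals of the
higher order mean curvatures when a boundary is not smooth. For a convex body
in $\R^{n+1}$, that is, a compact convex set with interior points, they are
the coefficients in a local Steiner formula. Schneider \cite{Sch79} showed that
only for balls can the boundary area measure be proportional to one of the
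other curvature measures. Kohlmann \cite{Koh98} obtained the same conclusion
for nonnegative linear combinations of them. This paper concerns the
anisotropic form of these theorems.

\subsection{Anisotropic curvature measures}

Let $n\ge1$, and let $\gamma\in C^2(\Sn)$ be a positive function such that
$A_\gamma=\nabla^2\gamma+\gamma\,\mathrm{Id}$ is positive definite. The
\emph{Wulff shape} $W$ is the convex body with support function $\gamma$. It
need not be centrally symmetric. For a convex body $K$ and $z\in\R^{n+1}$, put
\[
 d_W(K,z)=\min\{t\ge0:\ z\in K+tW\}.
\]
There is exactly one point $f_K(z)\in K$ with $z\in f_K(z)+d_W(K,z)W$. For a
Borel set $\beta\subset\R^{n+1}$ and $\varepsilon>0$, let
\[
 A_\varepsilon(K,\beta)=\{z:\ 0<d_W(K,z)\le\varepsilon,\ f_K(z)\in\beta\}.
\]
The \emph{anisotropic curvature measures} $\Phi_0(K;\cdot),\dots,\Phi_n(K;\cdot)$
are defined by the expansion
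\begin{equation}\label{eq:steiner}
 \Vol\bigl(A_\varepsilon(K,\beta)\bigr)=\frac1{n+1}\sum_{r=0}^n
 \binom{n+1}{r}\varepsilon^{n+1-r}\,\Phi_r(K;\beta).
\end{equation}
The uniqueness of $f_K(z)$ and the existence of this expansion will both be
proved along the way. Our aim is the following theorem, stated in \cite{ALWX}
for $\gamma\in C^\infty(\Sn)$.

\begin{thm}[{\cite[Theorem 1.2]{ALWX}}]\label{thm:main}
Let $K\subset\R^{n+1}$ be a convex body and let
$\lambda_0,\dots,\lambda_{n-1}\ge0$. If
\begin{equation}\label{eq:hyp}
 \Phi_n(K;\cdot)=\sum_{r=0}^{n-1}\lambda_r\,\Phi_r(K;\cdot),
\end{equation}
then $K=y+\rho W$ for some $y\in\R^{n+1}$ and $\rho>0$.
\end{thm}

In \cite{ALWX} this theorem identifies the limits of volume preserving
anisotropic curvature flows. We do not revisit that application.

\subsection{Earlier proofs and the present one}

For smooth hypersurfaces, Ros \cite{Ros87} and Montiel and Ros \cite{MR91}
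proved such results by playing the Minkowski formulas against the inequality of
Heintze and Karcher \cite{HK78}. The smooth anisotropic theory is due to He and
Li \cite{HL08} and to He, Li, Ma and Ge \cite{HLMG09}. For general convex
bodies, most of the work lies in making this scheme survive the singularities
of $\partial K$.

The proof in \cite[\S\S3--6]{ALWX}, modelled on Kohlmann's, introduces possibly
infinite principal curvatures on the normal bundle. It obtains the Minkowski
formulas from smooth approximation and weak continuity, and the
Heintze--Karcher inequality from an anisotropic version of Sangwine-Yager's
exact volume formula, which involves the interior reach. It then splits the
measures into regular and singular parts, and ends with the equality case of
the anisotropic isoperimetric inequality. Santilli \cite{San21} treated the
case of one nonzero $\lambda_r$ by developing a Steiner formula for arbitrary
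closed sets and applying it to the complement of $K$. Hug and Santilli
\cite{HS22} carried this approach to sets of positive reach. For the earlier
theory of these measures, including characterizations of the gauge body, see
Hug \cite[Chapter 2]{Hug99} and Hug and Last \cite{HugLast}. A different route
uses the Alexandrov--Fenchel inequalities and Bol's theorem on tangential
bodies; see Schneider \cite{Sch25} for its application to anisotropic area
measures.

We keep the Montiel--Ros scheme and remove the machinery around it. Every point
of $M=\partial(K+W)$ is uniquely a sum $p+v$ with $p\in K$ and $v\in W$, and
$p,v$ are Lipschitz functions on $M$. We study the map $X=p+tv$, whose Jacobian
is a polynomial in $t$ with bounded coefficients.
\begin{enumerate}
\item On $M\times(0,\varepsilon]$, the area formula for $X$ gives
\eqref{eq:steiner}.
\item On $M\times\{t\}$, it gives a second expression for $\Vol(K+tW)$.
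Comparing coefficients yields the Minkowski formulas.
\item For $t<0$, the image of $X$ covers the interior of $K$, which gives the
Heintze--Karcher inequality. We cut the normal segments off at the inradius
$\rho$. Equality then forces $\Vol(K)\le\Vol(\rho W)$, and so $K$ coincides
with its largest inscribed Wulff shape.
\end{enumerate}
Finally, a first derivative test converts \eqref{eq:hyp} into a pointwise
identity on $M$. We never differentiate $\partial K$ twice.

Reading off curvature measures from a parallel hypersurface is an old idea; see
Z\"ahle \cite{Zah86}. The coefficient comparison in (2) is classical for smooth
hypersurfaces, the covering in (3) is that of \cite{MR91}, and our equality
discussion shortens the one in \cite[\S6]{ALWX}. The contribution here is that
the entire argument can be run on $M$, where it needs only the elementary facts
collected in \S\ref{sec:prelim}.

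\subsection{Organization of the paper}

After the preliminaries in \S\ref{sec:prelim}, we express the curvature
measures as integrals over $M$ in \S\ref{sec:acm}. The Minkowski formulas are
derived in \S\ref{sec:mink}. In \S\ref{sec:char} we prove the Heintze--Karcher
inequality with its equality case, and deduce Theorem \ref{thm:main}.

\section{Preliminaries on anisotropic geometry}\label{sec:prelim}

\subsection{The Wulff shape and parallel bodies}

Extend $\gamma$ to $\R^{n+1}$ as a positively $1$-homogeneous function. We use
the following standard facts \cite[\S2.5]{Sch14}. For $u\in\Sn$, the point
$D\gamma(u)$ is the unique maximizer of $\ip{\cdot}{u}$ on $W$, and
$\ip{D\gamma(u)}{u}=\gamma(u)$. The map $D\gamma:\Sn\to\partial W$ is a $C^1$
diffeomorphism with differential $A_\gamma(u):u^\perp\to u^\perp$. The
hypersurface $\partial W$ is $C^2$, and its Weingarten map at $D\gamma(u)$ is
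$A_\gamma(u)^{-1}$.

Choose $c>0$ with $A_\gamma\ge c\,\mathrm{Id}$. The Hessian of
$\gamma-c|\cdot|$ is nonnegative away from the origin, so this function is
convex. Monotonicity of its gradient gives
\begin{equation}\label{eq:mono}
 \ip{D\gamma(u)-D\gamma(u')}{u-u'}\ge c\,|u-u'|^2,\qquad u,u'\in\Sn .
\end{equation}

Let $h_K$ be the support function of $K$. A pair $(q,u)\in K\times\Sn$ is a
\emph{support element} of $K$ if $\ip qu=h_K(u)$.

\begin{lem}\label{lem:parallel}
For each $t>0$, the map $(q,u)\mapsto z=q+tD\gamma(u)$ is a bijection from the
support elements of $K$ onto $\partial(K+tW)$. The vector $u$ is the only outer
unit normal of $K+tW$ at $z$. Moreover $d_W(K,z)=t$ and $f_K(z)=q$.
\end{lem}

\begin{proof}
Let $z=q+tw$ with $q\in K$ and $w\in W$, and let $u\in\Sn$. The point $z$
maximizes $\ip{\cdot}{u}$ on $K+tW$ if and only if $(q,u)$ is a support element
and $w=D\gamma(u)$. Hence the map takes values in $\partial(K+tW)$ and is onto.
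Now let $z$ be a boundary point. Fixing a decomposition $z=q+tw$ shows that the
normal $u$ is unique, because $D\gamma$ is injective on $\Sn$. Fixing $u$ shows
that the decomposition is unique. Finally, $z\notin K+t'W$ for $0\le t'<t$,
since $\ip zu=h_K(u)+t\gamma(u)$ and $\gamma(u)>0$.
\end{proof}

\subsection{Two classical tools}

Let $N$ be an $m$-dimensional $C^1$ submanifold of a Euclidean space, and let
$F:N\to\R^{n+1}$ be locally Lipschitz, with $m\le n+1$. By Rademacher's
theorem, $F$ is differentiable $\cH^m$-almost everywhere. The \emph{area
formula} states that
\[
 \int_N g\,\operatorname{Jac}F\,d\cH^m
 =\int_{\R^{n+1}}\ \sum_{x\in F^{-1}(z)}g(x)\,d\cH^m(z)
\]
for Borel functions $g\ge0$, and hence whenever the left side converges
absolutely \cite[3.1.6, \S3.2]{Fed69}.

Let $E_j$ be the $j$th elementary symmetric function of
$\kappa_1,\dots,\kappa_n\ge0$ divided by $\binom nj$, with $E_0=1$.
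\emph{Newton's inequalities} $E_{j-1}E_{j+1}\le E_j^2$ \cite[Theorem 51]{HLP}
say that $E_j/E_{j-1}$ is nonincreasing in $j$ when all $\kappa_i>0$. By
continuity, for all $\kappa_i\ge0$,
\begin{equation}\label{eq:newton}
 E_j\le E_1E_{j-1},\qquad 1\le j\le n.
\end{equation}

\section{Anisotropic curvature measures}\label{sec:acm}

\subsection{The hypersurface $\partial(K+W)$}

Fix a convex body $K$ and let $M=\partial(K+W)$. By Lemma \ref{lem:parallel},
each $x\in M$ has a unique outer unit normal $\nu(x)$, and
\[
 x=p(x)+v(x),\qquad v(x)=D\gamma(\nu(x)),
\]
where $(p(x),\nu(x))$ is a support element of $K$. Every support element arises
from exactly one $x$. We equip $M$ with the measure
$d\mu_\gamma=\gamma(\nu)\,d\cH^n$.

\begin{lem}\label{lem:lip}
The maps $\nu$, $v$ and $p$ are Lipschitz. In particular, $M$ is a $C^{1,1}$
hypersurface.
\end{lem}

\begin{proof}
Let $x,x'\in M$, and use primes for values at $x'$. As $(p,\nu)$ and
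$(p',\nu')$ are support elements, $\ip{p-p'}{\nu-\nu'}\ge0$. Adding
\eqref{eq:mono} gives $\ip{x-x'}{\nu-\nu'}\ge c|\nu-\nu'|^2$, so
$c|\nu-\nu'|\le|x-x'|$. Hence $\nu$ is Lipschitz, and so are
$v=D\gamma\circ\nu$ and $p=x-v$.
\end{proof}

Let $M_0$ be the Borel set of full measure on which $\nu$ is differentiable. At
$x\in M_0$, the maps $d\nu$, $dv=A_\gamma(\nu)\,d\nu$ and $dp=\mathrm{Id}-dv$
are endomorphisms of $T_xM=\nu(x)^\perp$.

\begin{lem}\label{lem:touch}
At $x\in M_0$, the eigenvalues $a_1\le\dots\le a_n$ of $dv$ are real and lie in
$[0,1]$. If $x\in y+sW\subset K+W$ for some $y\in\R^{n+1}$ and $s>0$, then
$sa_i\le1$ for all $i$.
\end{lem}

\begin{proof}
Near $x$, the hypersurface $M$ is the graph over $T_xM$ of a convex $C^1$
function whose gradient is differentiable at $x$. This function has a second
order Taylor expansion at $x$, and its Hessian $d\nu$ is symmetric and
nonnegative. With $A=A_\gamma(\nu(x))$, the map $dv=A\,d\nu$ is similar to
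$A^{1/2}\,d\nu\,A^{1/2}$. Thus the $a_i$ are real and nonnegative.

If $x\in y+sW\subset K+W$, the two bodies touch at $x$. Comparing their Taylor
expansions gives $d\nu\le(sA)^{-1}$, that is,
$sA^{1/2}\,d\nu\,A^{1/2}\le\mathrm{Id}$. Hence $sa_i\le1$. The choice $y=p(x)$,
$s=1$ shows that $a_i\le1$.
\end{proof}

\subsection{Volumes of anisotropic parallel sets}

Put $b_i=1-a_i$; these are the eigenvalues of $dp$. Define the locally
Lipschitz map
\[
 X:M\times\R\to\R^{n+1},\qquad X(x,t)=p(x)+t\,v(x).
\]
At $x\in M_0$, its differential in $x$ is the endomorphism $dp+t\,dv$ of
$T_xM$, with determinant
\begin{equation}\label{eq:J}
 J(x,t)=\prod_{i=1}^n(b_i+ta_i)=:\sum_{r=0}^n\binom nr J_r(x)\,t^{n-r}.
\end{equation}
We set $J=0$ off $M_0$. The $J_r$ are bounded, nonnegative Borel functions on
$M$. The normal component of $\partial_tX=v$ is $\ip v\nu=\gamma(\nu)$, so the
Jacobian of $X$ is $\gamma(\nu)|J|$. By the area formula, every Borel set
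$B\subset M\times\R$ satisfies
\begin{equation}\label{eq:area}
 \Vol(X(B))\le\int_B|J|\,dt\dm,
 \quad\text{with equality if $X$ is injective on $B$.}
\end{equation}

\begin{prop}\label{prop:steiner}
The expansion \eqref{eq:steiner} holds, with
\begin{equation}\label{eq:Phi}
 \Phi_r(K;\beta)=\int_{p^{-1}(\beta)}J_r\dm,\qquad 0\le r\le n.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:parallel}, $X$ maps $p^{-1}(\beta)\times(0,\varepsilon]$
bijectively onto $A_\varepsilon(K,\beta)$, and $J\ge0$ there. Apply
\eqref{eq:area}, integrate \eqref{eq:J} in $t$, and use
$\binom nr/(n+1-r)=\binom{n+1}r/(n+1)$.
\end{proof}

\section{Minkowski integral formulas}\label{sec:mink}

Define $S=\ip p\nu/\gamma(\nu)$ on $M$.

\begin{prop}\label{prop:mink}
For every convex body $K$,
\begin{align}
 \int_MSJ_r\dm&=\int_MJ_{r+1}\dm,\qquad 0\le r\le n-1,\label{eq:mink}\\
 \int_MSJ_n\dm&=(n+1)\Vol(K),\label{eq:volK}\\
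 \int_MJ_0\dm&=(n+1)\Vol(W).\label{eq:volW}
\end{align}
\end{prop}

\begin{proof}
Let $t>0$. Proposition \ref{prop:steiner} with $\beta=\R^{n+1}$ gives
\begin{equation}\label{eq:poly1}
 (n+1)\Vol(K+tW)=(n+1)\Vol(K)+\sum_{r=0}^n\binom{n+1}r t^{n+1-r}\int_MJ_r\dm .
\end{equation}
Dividing by $t^{n+1}$ and letting $t\to\infty$ proves \eqref{eq:volW}.

By Lemma \ref{lem:parallel}, $X(\cdot,t)$ is a bijection from $M$ onto
$\partial(K+tW)$ which preserves the outer normal. Its Jacobian is
$J(\cdot,t)$. The divergence theorem for the position vector and the area
formula therefore give
\begin{equation}\label{eq:poly2}
 (n+1)\Vol(K+tW)=\int_M\ip{p+tv}{\nu}\,J\,d\cH^n=\int_M(S+t)\,J\dm .
\end{equation}
Compare the polynomials \eqref{eq:poly1} and \eqref{eq:poly2}. The constant
terms give \eqref{eq:volK}. For $0\le r\le n-1$, the coefficients of $t^{n-r}$
give
\[
 \binom{n+1}{r+1}\int_MJ_{r+1}\dm
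 =\binom nr\int_MSJ_r\dm+\binom n{r+1}\int_MJ_{r+1}\dm ,
\]
which is \eqref{eq:mink} by Pascal's rule.
\end{proof}

\section{Characterization of the Wulff shape}\label{sec:char}

Let $R=\{x\in M:J_n(x)>0\}$. This is the set of points of $M_0$ at which all
$b_i$ are positive, or equivalently at which $dp$ is invertible. On $R$ put
\[
 \kappa_i=a_i/b_i\in[0,\infty),\qquad E_j=E_j(\kappa_1,\dots,\kappa_n).
\]
(When $\partial K$ is smooth, the $\kappa_i(x)$ are its anisotropic principal
curvatures at $p(x)$.) By \eqref{eq:J},
\begin{equation}\label{eq:JE}
 J=J_n\prod_{i=1}^n(1+t\kappa_i)\quad\text{and}\quad J_r=J_nE_{n-r}
 \qquad\text{on }R.
\end{equation}

\subsection{An inequality of Heintze--Karcher type}

\begin{prop}\label{prop:HK}
With the convention $1/0=\infty$, every convex body $K$ satisfies
\begin{equation}\label{eq:HK}
 (n+1)\Vol(K)\le\int_R\frac{J_n}{E_1}\dm .
\end{equation}
If equality holds, then $K$ is a translate of $\rho W$ for some $\rho>0$.
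\end{prop}

\begin{proof}
Let $\rho>0$ be the largest number such that $K$ contains a translate of
$\rho W$. It exists by compactness. On $R$ define
\[
 \ell=\min\{\rho,\,1/\kappa_1,\dots,1/\kappa_n\}.
\]

Let $y$ be an interior point of $K$. Let $t>0$ be the minimum over $u\in\Sn$ of
$(h_K(u)-\ip yu)/\gamma(u)$, and fix a minimizer $u$. Then $y+tW\subset K$, so
$t\le\rho$, and $(y+tD\gamma(u),u)$ is a support element of $K$. The
corresponding point of $M$ is $x=y+(1+t)D\gamma(u)$. It satisfies
\[
 y=X(x,-t),\qquad x\in y+(1+t)W\subset K+W .
\]
If $x\in M_0$, Lemma \ref{lem:touch} gives $(1+t)a_i\le1$ for all $i$. Thus
$b_i>0$ and $ta_i\le b_i$, which means that $x\in R$ and $t\le\ell(x)$.

The set $X((M\setminus M_0)\times\R)$ is null by \eqref{eq:area}. Hence almost
all of $K$ is covered by the points $X(x,-t)$ with $x\in R$ and
$0<t\le\ell(x)$. In this range the numbers $1-t\kappa_i$ are nonnegative. From
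\eqref{eq:area}, \eqref{eq:JE} and the inequality between the arithmetic and
geometric means,
\[
 \Vol(K)\le\int_RJ_n\int_0^\ell\prod_{i=1}^n(1-t\kappa_i)\,dt\dm
 \le\int_RJ_n\int_0^\ell(1-tE_1)^n\,dt\dm .
\]
If the right side of \eqref{eq:HK} is infinite, there is nothing to prove.
Otherwise $E_1>0$ almost everywhere on $R$, and we have shown that
\begin{equation}\label{eq:HKsharp}
 (n+1)\Vol(K)\le\int_R\Bigl(1-(1-\ell E_1)^{n+1}\Bigr)\frac{J_n}{E_1}\dm .
\end{equation}
Since $\ell E_1\le1$, this proves \eqref{eq:HK}.

Suppose that equality holds in \eqref{eq:HK}. By \eqref{eq:HKsharp},
$\ell E_1=1$ almost everywhere on $R$. At such a point the numbers
$\ell\kappa_i$ are at most $1$ and have mean $1$, so they all equal $1$. Then
\eqref{eq:JE} gives $J_0=\ell^{-n}J_n$, and therefore
\[
 \frac{J_n}{E_1}=\ell^{n+1}J_0\le\rho^{n+1}J_0 .
\]
Integrating over $R$ and using \eqref{eq:volW}, we obtain
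$\Vol(K)\le\Vol(\rho W)$. The convex body $K$ contains a translate of $\rho W$,
so it equals that translate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first turn the hypothesis into a pointwise identity.

\begin{lem}\label{lem:pointwise}
If \eqref{eq:hyp} holds with $\lambda_r\ge0$, then
$J_n=\sum_{r=0}^{n-1}\lambda_rJ_r$ almost everywhere on $M$.
\end{lem}

\begin{proof}
Let $x\in R$, and suppose that $x'\in M$ satisfies $p(x')=p(x)$. Then
$(p(x),\nu(x'))$ is a support element, so the function $\ip{p(\cdot)}{\nu(x')}$
on $M$ attains its maximum at $x$. Its differential vanishes there. Thus
$\nu(x')$ is orthogonal to $dp(T_xM)=\nu(x)^\perp$, and $\nu(x')=\pm\nu(x)$.
The minus sign would confine $K$ to a hyperplane. Hence $\nu(x')=\nu(x)$, and
so $x'=x$.

It follows that $p^{-1}(p(C))=C$ for every compact set $C\subset R$. Put
$g=J_n-\sum_{r=0}^{n-1}\lambda_rJ_r$. By \eqref{eq:hyp} and \eqref{eq:Phi} with
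$\beta=p(C)$, we have $\int_Cg\dm=0$. Inner regularity of $\mu_\gamma$ shows
that $g=0$ almost everywhere on $R$. Taking $\beta=\R^{n+1}$ now gives
$\int_{M\setminus R}g\dm=0$. On $M\setminus R$ we have $J_n=0$, so $g\le0$
there. Hence $g=0$ almost everywhere on $M\setminus R$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:pointwise}, \eqref{eq:JE} and \eqref{eq:newton}, almost
everywhere on $R$ we have
\[
 0<J_n=J_n\sum_{r=0}^{n-1}\lambda_rE_{n-r}
 \le J_nE_1\sum_{r=0}^{n-1}\lambda_rE_{n-r-1}
 =E_1\sum_{r=0}^{n-1}\lambda_rJ_{r+1}.
\]
Divide by $E_1$, integrate over $R$, and recall that $J_{r+1}\ge0$ on all of
$M$. Using \eqref{eq:mink}, Lemma \ref{lem:pointwise} and \eqref{eq:volK} in
turn, we find
\[
 \int_R\frac{J_n}{E_1}\dm
 \le\sum_{r=0}^{n-1}\lambda_r\int_MJ_{r+1}\dm
 =\sum_{r=0}^{n-1}\lambda_r\int_MSJ_r\dm
 =\int_MSJ_n\dm=(n+1)\Vol(K).
\]
So equality holds in \eqref{eq:HK}. By Proposition \ref{prop:HK}, $K$ is a
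translate of $\rho W$.
\end{proof}

\end{document}
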